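\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsrefs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newtheorem{step}{Step}[section]
\renewcommand{\thestep}{\Roman{step}}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\let\mod=\undefined
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
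\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Irreducible module varieties in positive dimension]{Algebras with irreducible module varieties in positive Krull dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic zero we determine the finitely generated commutative algebras with irreducible module varieties. In dimension two they are the domains whose singularities are rational double points, normal crossings or pinch points. We also solve the same problem for algebras of finite global dimension which are finite over their centres.
\end{abstract}

\maketitle


\section{Introduction and main results}


\subsection{Introduction}
Let $A$ be a finitely generated algebra over an algebraically closed field $K$. The algebra homomorphisms $A \to \bbM_d (K)$ form an affine variety $\mod (A, d)$, whose points are the $d$-dimensional $A$-modules. Following Bobi\'nski and Schr\"oer~\cite{BS1}, we say that $A$ is \emph{geometrically irreducible} if every connected component of each of these varieties is irreducible.

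For finite-dimensional algebras this condition is very restrictive. By~\cite{BS1}, a local algebra satisfies it only if it is a truncated polynomial ring, and an algebra of finite global dimension satisfies it only if it is hereditary. The algebras with two simple modules are classified in~\cites{BS2, Bobinski, BZ}. One step in that classification is the irreducibility of the Birkhoff varieties, which parametrize homomorphisms between $K [x] / (x^m)$-modules~\cite{Bobinski}.

It is pointed out in~\cite{BS1}*{Subsection~1.3} that for finitely generated algebras the classification problem contains classical questions on commuting matrices. Indeed, $K [x, y]$ is geometrically irreducible by a theorem of Motzkin and Taussky~\cite{MT}, while $K [x, y, z]$ is not, as shown by Guralnick~\cite{Guralnick}. For singular varieties some information comes from Hilbert and Quot schemes of points, which parametrize modules with chosen generators. On an integral curve with planar singularities the Hilbert schemes are irreducible by~\cite{AIK}, and the Quot schemes by Rego~\cite{Rego}. On a surface with rational double points the Hilbert schemes are irreducible by Zheng~\cite{Zheng} (see also~\cite{CGGS}), whereas they can be reducible on surface cones of degree at least five~\cite{MP}. These results on surfaces concern cyclic modules only.

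In this article we extend both classification theorems of~\cite{BS1} to algebras of positive Krull dimension. We treat all finitely generated commutative algebras, and all algebras of finite global dimension which are finite over their centres. In the commutative case the answer is given by the ADE classification of surface singularities, together with its two non-normal limits.

\subsection{Main results}
From now on $K$ has characteristic zero. By an \emph{ADE singularity} we mean an algebra isomorphic to $K [[x, y, z]] / (f)$, where $f$ is one of the following polynomials:
\begin{align*}
A_n & \colon \; x y + z^{n + 1} \quad (n \geq 0), & A_\infty & \colon \; x y,
\\
D_n & \colon \; z^2 + x^2 y + y^{n - 1} \quad (n \geq 4), & D_\infty & \colon \; z^2 + x^2 y,
\\
E_6 & \colon \; z^2 + x^3 + y^4, & E_7 & \colon \; z^2 + x^3 + x y^3,
\\
E_8 & \colon \; z^2 + x^3 + y^5.
\end{align*}
Thus $A_0$ is a smooth point, $A_\infty$ is a normal crossing, $D_\infty$ is a pinch point, and the other types are the rational double points. Our first main result is the following.

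\begin{Thm} \label{thm comm}
A connected finitely generated commutative algebra $A$ is geometrically irreducible if and only if one of the following holds:
\begin{enumerate}

\item \label{case zero}
$A \cong K [x] / (x^m)$ for some $m \geq 1$;

\item \label{case one}
$A$ is a domain of dimension one, and all its local rings have embedding dimension at most two;

\item \label{case two}
$A$ is a domain of dimension two, and its completions at all maximal ideals are ADE singularities.

\end{enumerate}
\end{Thm}

Behind Theorem~\ref{thm comm} there is a dichotomy which holds for every commutative algebra, reduced or not. If the variables of a polynomial ring carry positive weights, let $F^w$ be the ideal spanned by the monomials of weight at least $w$. Put
\begin{align*}
B_0 & := K [x_1, x_2, x_3, x_4] / F^2 & & \text{with weights $(1, 1, 1, 1)$},
\\
B_1 & := K [x, y, z] / F^3 & & \text{with weights $(1, 1, 1)$},
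\\
B_2 & := K [x, y, z] / F^4 & & \text{with weights $(1, 1, 2)$},
\\
B_3 & := K [x, y, z] / F^6 & & \text{with weights $(2, 1, 3)$}.
\end{align*}

\begin{Thm} \label{thm dich}
For $A = K [x_1, \ldots, x_r] / I$ the following are equivalent:
\begin{enumerate}

\item \label{cond ade}
the completion of $A$ at each maximal ideal is a factor algebra of an ADE singularity;

\item \label{cond forb}
none of $B_0$, $B_1$, $B_2$, $B_3$ is a factor algebra of $A$;

\item \label{cond dim}
$\dim \mod (A, d) \leq d^2 + d$ for all $d$;

\item \label{cond diag}
every $r$-tuple of commuting matrices satisfying the relations in $I$ lies in the closure of the set of simultaneously diagonalizable $r$-tuples.

\end{enumerate}
If these conditions fail, then $\dim \mod (A, d) \geq \frac{99}{98} d^2$ whenever $84$ divides $d$.
\end{Thm}

In particular, we obtain the inequality asked for in Gerstenhaber's three matrix problem for all triples which satisfy an ADE relation.

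\begin{Cor} \label{cor ger}
If $A$ satisfies the conditions of Theorem~\ref{thm dich}, then $\dim_K (A / \Ann M) \leq \dim_K M$ for every $A$-module $M$. For example, commuting $(d \times d)$-matrices $X$, $Y$, $Z$ with $X Y = g (Z)$, for some polynomial $g$, generate an algebra of dimension at most $d$.
\end{Cor}

A finitely generated algebra which is a finite module over its centre will be called a \emph{Noether algebra}. Our second main result concerns these algebras.

\begin{Thm} \label{thm noeth}
Let $A$ be a connected Noether algebra with centre $Z$.
\begin{enumerate}

\item \label{part prime}
If $A$ is infinite-dimensional and geometrically irreducible, then $A$ is prime, $\dim Z \leq 2$, and $A$ is Azumaya outside finitely many maximal ideals of $Z$.

\item \label{part gldim}
If $A$ has finite global dimension, then $A$ is geometrically irreducible if and only if either $A$ is hereditary, or $Z$ is a regular domain of dimension two and $A$ is Azumaya over $Z$.

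\end{enumerate}
\end{Thm}

We do not classify the noncommutative Noether algebras of infinite global dimension. Further examples occur among them, such as $K \langle x, y \rangle / (x^2, y^2)$.

Some ingredients are taken from earlier work. Case~\eqref{case zero} of Theorem~\ref{thm comm} is in~\cite{BS1}, and the sufficiency of case~\eqref{case one} is Rego's theorem, which we quote. The large families of modules over $B_0$ and $B_1$ go back to Gerstenhaber~\cite{Gerstenhaber} and Guralnick~\cite{Guralnick}. We extend their count by using the weights of the simple elliptic singularities. For rational double points we pass to a preprojective algebra, as is done for Hilbert schemes in~\cite{CGGS}, where a version of our bound on dimension vectors also appears. The argument with oriented cycles in Section~\ref{sect noeth} is modelled on~\cite{BS1}*{Lemma~3.1}.

\subsection{Notation}
Modules are left modules, and they are finite-dimensional unless the context shows otherwise. An algebra is \emph{connected} if it has no nontrivial central idempotents. If $A$ is a Noether algebra, then its centre $Z$ is finitely generated. For a maximal ideal $\fm$ of $Z$ we denote the $\fm$-adic completions by $\wh A_\fm$ and $\wh Z_\fm$. A module is \emph{supported at $\fm$} if a power of $\fm$ annihilates it. Every module is a direct sum of modules supported at single points, and modules with disjoint supports have only split extensions.


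\section{Preliminary observations}


\subsection{Irreducible components} \label{sub comp}
A module degenerates to the direct sum of its composition factors. Hence modules with the same composition factors lie in the same connected component.

For subsets $\cY_i \subseteq \mod (A, d_i)$ which are closed under isomorphisms, let $\cY_1 \oplus \cdots \oplus \cY_k$ be the set of modules isomorphic to $M_1 \oplus \cdots \oplus M_k$ with $M_i \in \cY_i$. We use the following results of Crawley-Boevey and Schr\"oer~\cite{CBS}*{Theorems~1.1 and~1.2}, which hold for all finitely generated algebras.
\begin{itemize}

\item[(C1)]
Every irreducible component has the form $\ov{\cY_1 \oplus \cdots \oplus \cY_k}$, where the $\cY_i$ are irreducible components whose general modules are indecomposable.

\item[(C2)]
Let $\cY_1$, \ldots, $\cY_k$ be irreducible components. If for all $i \neq j$ there are $M \in \cY_i$ and $N \in \cY_j$ with $\Ext_A^1 (M, N) = 0$, then $\ov{\cY_1 \oplus \cdots \oplus \cY_k}$ is an irreducible component.

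\end{itemize}

\subsection{The excess} \label{sub excess}
The \emph{excess} of a constructible subset $\cY$ of $\mod (A, d)$ is $\ex \cY := \dim \cY - d^2$. The set $\cY_1 \oplus \cdots \oplus \cY_k$ is an image of the bundle with fibre $\prod \cY_i$ over $\GL_d / \prod \GL_{d_i}$. Thus
\begin{equation} \label{eq subadd}
\ex (\cY_1 \oplus \cdots \oplus \cY_k) \leq \ex \cY_1 + \cdots + \ex \cY_k.
\end{equation}

For $M \in \mod (A, d)$ let $\ex (M)$ be the largest excess of an irreducible component containing $M$. Let $D_M$ be the base ring of the miniversal deformation of $M$. The completed local ring of the module scheme at $M$ is a power series ring over $D_M$ in $d^2 - \dim_K \End_A (M)$ variables. Therefore
\begin{equation} \label{eq local}
\ex (M) = \dim D_M - \dim_K \End_A (M).
\end{equation}
By obstruction theory
\begin{equation} \label{eq obstr}
\dim D_M \geq \dim_K \Ext_A^1 (M, M) - \dim_K \Ext_A^2 (M, M),
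\end{equation}
and $D_M$ is a power series ring if $\Ext_A^2 (M, M) = 0$.

Let $A$ be a Noether algebra and let $M$ be supported at $\fm$. Every infinitesimal deformation of $M$ is annihilated by a power of $\fm$. By~\eqref{eq local}, the number $\ex (M)$ depends only on the $\wh A_\fm$-module $M$, and it is invariant under Morita equivalences. We use the same notation for modules over the completion.

For a complete local commutative noetherian algebra $R$ with residue field $K$ put $\nil (R, d) := \mod (R / (\rad R)^d, d)$. This variety parametrizes all $d$-dimensional $R$-modules. If $\wh A_\fm \cong \bbM_n (R)$, then the $A$-modules of dimension $n d$ supported at $\fm$ form a closed set with the same excess as $\nil (R, d)$, by~\cite{Bongartz}.

Finally, consider the modules of a given dimension which are supported at a single point. That point is computed from the traces of central elements, so it depends algebraically on the module. We can therefore bound the dimension of such sets fibre by fibre.

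\begin{Lem} \label{lem plane}
Let $R = K [[x, y]]$ and $d \geq 1$. Then $\ex \nil (R, d) \leq -1$, and $\ex (M) = d$ for every $d$-dimensional $R$-module $M$.
\end{Lem}

\begin{proof}
Consider the pairs of commuting nilpotent matrices whose first member lies in a given conjugacy class. The second member lies in a proper closed subset of the centralizer of the first. Hence these pairs form a set of dimension less than $d^2$, and there are finitely many classes. The second claim holds because $\mod (K [x, y], d)$ is irreducible of dimension $d^2 + d$, with the semisimple modules dense~\cite{MT}.
\end{proof}

\subsection{Recognition of ADE singularities}
Let $f \in K [[x, y, z]]$ have order at least two. The usual reduction to normal form (see~\cite{KM}*{4.25}, and~\cite{BGS} for the non-isolated cases) shows that $f$ defines an ADE singularity in each of the following situations:
\begin{itemize}

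\item[(A)]
the quadratic part of $f$ has rank at least two;

\item[(D)]
$f = z^2 + g (x, y)$, where $g$ has order three and its cubic part is not the cube of a linear form;

\item[(E)]
$f = z^2 + g (x, y)$, where $g$ has order three, its cubic part is a multiple of $x^3$, and one of $y^4$, $x y^3$, $y^5$ occurs in $g$.

\end{itemize}
We need a version of this for ideals.

\begin{Lem} \label{lem forb}
Let $R$ be a complete local commutative noetherian algebra with residue field $K$. If $R$ is not a factor algebra of an ADE singularity, then one of $B_0$, \ldots, $B_3$ is a factor algebra of $R$.
\end{Lem}

\begin{proof}
The embedding dimension of $R$ is at least three. If it is at least four, then $R$ maps onto $B_0$. So let $R = K [[x, y, z]] / I$, where all elements of $I$ have order at least two and none of them defines an ADE singularity.

By~(A), the quadratic parts of the elements of $I$ form a vector space of forms of rank at most one. If this space is zero, then $R$ maps onto $B_1$. Otherwise we may assume that it is spanned by $z^2$. By Weierstrass preparation and completing the square, we may assume that $I$ contains $f = z^2 + g (x, y)$ with $g$ of order at least three. Then $I$ is generated by $f$ and the vector space $J$ of its elements of the form
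\[
h = z \, a (x, y) + b (x, y).
\]
Such an $h$ has zero quadratic part. Thus $a$ has order at least two and $b$ has order at least three. Moreover
\[
f + h = (z + a / 2)^2 + (g + b - a^2 / 4).
\]
Denote cubic parts by the subscript $3$. By~(D), the form $g_3 + b_3$ is a cube, possibly zero, for every $h \in J$. The cubes form a closed cone which contains no plane. Hence $g_3$ and all the $b_3$ span a space of dimension at most one. If this space is zero, then $R$ maps onto $B_2$.

In the remaining case we may assume that the space is spanned by $x^3$. By~(E), the coefficients of $y^4$, $x y^3$ and $y^5$ in $g + b - a^2 / 4$ vanish whenever $g_3 + b_3 \neq 0$. These coefficients are polynomial functions of a finite jet of $h$, so they vanish for all $h \in J$. Replacing $h$ by its scalar multiples, we see that they vanish separately for $g$, $b$ and $a^2$. In particular, $y^2$ does not occur in $a$. Thus all monomials of $f$ and $h$ have weight at least six for the weights $(2, 1, 3)$, and $R$ maps onto $B_3$.
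\end{proof}

\subsection{Preprojective algebras} \label{sub preproj}
Let $R = K [x, y, z] / (f)$, where $f$ is a polynomial from our list which defines a rational double point. The origin $o$ is the only singular point of $\Spec R$. Let $Q$ be an extended Dynkin quiver of the corresponding type, with extending vertex $0$. Its Tits form $q$ is positive semidefinite, and its minimal imaginary root $\delta$ satisfies $q (\delta) = 0$ and $\delta_0 = 1$.

Let $\Pi$ be the preprojective algebra of $Q$, and let $e$ be the idempotent at $0$. By the McKay correspondence~\cite{CBH}, $\Pi$ is a Noether algebra, and multiplication by $e$ identifies its centre with $e \Pi e \cong R$. Under this identification $o$ is the ideal of elements of positive degree. The algebra $\Pi / \Pi e \Pi$ is preprojective of Dynkin type, hence finite-dimensional. Consequently, the following conditions on a $\Pi$-module $N$ are equivalent: $N$ is nilpotent; $N$ is supported at $o$; the $R$-module $e N$ is supported at $o$.

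Let $\rep (\Pi, v)$ be the variety of $\Pi$-modules with dimension vector $v \neq 0$, and let $\cN_v$ be the closed subset of nilpotent modules. By Lusztig~\cite{Lusztig}*{Theorem~12.3},
\begin{equation} \label{eq lusztig}
\dim \cN_v = \sum_i v_i^2 - q (v).
\end{equation}
The variety $\rep (\Pi, v)$ is defined by $\sum v_i^2$ equations in an affine space of dimension $2 \sum v_i^2 - 2 q (v)$. One equation is redundant, since the traces of the preprojective relations add up to zero. Hence every irreducible component $\cD$ of $\rep (\Pi, v)$ satisfies
\begin{equation} \label{eq trace}
\dim \cD \geq \sum_i v_i^2 - 2 q (v) + 1.
\end{equation}


\section{Proofs of Theorems~\ref{thm comm} and~\ref{thm dich}}


\subsection{Large families of modules}

\begin{Prop} \label{prop large}
If $B$ is one of $B_0$, \ldots, $B_3$ and $84$ divides $d$, then $\ex \mod (B, d) \geq d^2 / 98$.
\end{Prop}

\begin{proof}
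Write $B = K [x_1, \ldots, x_r] / F^w$, where $x_j$ has weight $w_j$. Let $N$ be a graded $B$-module generated in degree zero. Let $\fn_s$ be the space of linear endomorphisms of $N$ which map $N_{\geq i}$ to $N_{\geq i + s}$ for all $i$, and put $n_s := \dim_K \fn_s$.

Denote by $\cY$ the variety of commuting tuples $(X_1, \ldots, X_r)$ with $X_j \in \fn_{w_j}$. Since $\fn_w = 0$, the points of $\cY$ are $B$-modules. The commutator $[X_i, X_j]$ always lies in $\fn_{w_i + w_j}$. So every irreducible component of $\cY$ has dimension at least $\sum_j n_{w_j} - \sum_{i < j} n_{w_i + w_j}$.

Each $M \in \cY$ satisfies $F^i M \subseteq N_{\geq i}$. The modules for which equality holds for all $i$ form an open subset $\cY^\circ$, and $N \in \cY^\circ$. An isomorphism between two modules in $\cY^\circ$ preserves the filtration, so it belongs to $\fn_0$. Thus the fibres of the action map $\GL (N) \times \cY^\circ \to \mod (B, \dim_K N)$ have dimension at most $n_0$. We conclude that the excess of $\mod (B, \dim_K N)$ is at least
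\[
\epsilon (N) := \sum_j n_{w_j} - \sum_{i < j} n_{w_i + w_j} - n_0.
\]
We take the following modules, on which the variables not shown act as zero:
\[
\begin{array}{c|c|c|c}
B & N & (n_0, n_1, \ldots) & \epsilon (N)
\\ \hline
B_0 & K [x_1] / (x_1^2) & (3, 1) & 1
\\
B_1 & K [x, y] / (x^2, y^2) & (11, 5, 1) & 1
\\
B_2 & K [x, y] / (x^2, y^3) & (23, 13, 5, 1) & 1
\\
B_3 & K [y] / (y^6) \oplus K [x, y] / (x^2, y^4) & (115, 81, 52, 28, 12, 4) & 2
\end{array}
\]
Their Hilbert functions are $(1, 1)$, $(1, 2, 1)$, $(1, 2, 2, 1)$ and $(2, 2, 3, 3, 2, 2)$, so their dimensions are $2$, $4$, $6$ and $14$. Since $\epsilon (N^k) = k^2 \epsilon (N)$, the claim follows.
\end{proof}

\subsection{Rational double points}
We use the notation of Subsection~\ref{sub preproj}.

\begin{Prop} \label{prop rdp}
For every $d \geq 1$ we have $\ex \nil (\wh R_o, d) \leq 0$. The variety $\mod (R, d)$ is irreducible of excess $d$, and the semisimple modules are dense in it.
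\end{Prop}

The proof takes three steps.

\begin{step} \label{step lift}
For each $M \in \mod (R, d)$ there is a $\Pi$-module $\wt M$ such that $e \wt M \cong M$, the module $\wt M$ is generated by $e \wt M$, and its dimension vector $v$ satisfies $v \leq d \delta$.
\end{step}

\begin{proof}[Proof of Step~\ref{step lift}]
Let $\wt M$ be the quotient of $\Pi e \otimes_R M$ by the largest submodule annihilated by $e$. Then $e \wt M \cong M$, and no nonzero submodule or factor module of $\wt M$ is annihilated by $e$. For a vertex $i \neq 0$ the preprojective relation gives a complex
\[
\wt M_i \to \bigoplus_{i \to j} \wt M_j \to \wt M_i,
\]
where the sum runs over the arrows of the double quiver starting at $i$. The simple module at $i$ occurs neither in the socle nor in the top of $\wt M$. So the first map is injective and the second is surjective, and $2 v_i \leq \sum_{i \to j} v_j$.

On the other hand, $2 \delta_i = \sum_{i \to j} \delta_j$. Hence, if the maximum of the ratios $v_j / \delta_j$ is attained at $i \neq 0$, then it is also attained at all neighbours of $i$. As $Q$ is connected, it is attained at $0$, where the ratio is $d$.
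\end{proof}

\begin{step} \label{step upper}
We have $\ex \nil (\wh R_o, d) \leq 0$.
\end{step}

\begin{proof}[Proof of Step~\ref{step upper}]
For $v$ with $v_0 = d$ let $\rho \colon \rep (\Pi, v) \to \mod (R, d)$ be the morphism $N \mapsto e N$. Let $\cN_v^\circ \subseteq \cN_v$ be the open set of modules $N$ generated by $e N$. By Step~\ref{step lift}, finitely many of the sets $\rho (\cN_v^\circ)$ cover $\nil (\wh R_o, d)$. The group $\prod_{i \neq 0} \GL_{v_i}$ acts freely on $\cN_v^\circ$ and preserves the fibres of $\rho$. Thus~\eqref{eq lusztig} gives
\[
\dim \rho (\cN_v^\circ) \leq \dim \cN_v - \sum_{i \neq 0} v_i^2 = d^2 - q (v) \leq d^2. \qedhere
\]
\end{proof}

\begin{step} \label{step move}
No irreducible component of $\mod (R, d)$ consists of modules supported at $o$.
\end{step}

\begin{proof}[Proof of Step~\ref{step move}]
Suppose that $\cC$ is such a component, and choose $M \in \cC$ lying in no other component. By adding to $\wt M$ simple modules at vertices different from $0$, we get $N \in \rep (\Pi, d \delta)$ with $\rho (N) = M$. Let $\cD$ be an irreducible component of $\rep (\Pi, d \delta)$ containing $N$. Then $\rho (\cD) \subseteq \cC$, so $\cD \subseteq \cN_{d \delta}$. Since $q (d \delta) = 0$, this contradicts~\eqref{eq lusztig} and~\eqref{eq trace}.
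\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop rdp}]
Let $\cC$ be an irreducible component of $\mod (R, d)$ whose general module $M$ is indecomposable. Then $M$ is supported at a single point, which is smooth by Step~\ref{step move}. Lemma~\ref{lem plane} gives $\ex \cC = \ex (M) = d$. By the same lemma, the modules supported at a single smooth point form a set of excess at most $2 - 1 = 1$. Thus $d = 1$.

Now (C1) shows that $\mod (R, d)$ is the closure of the set of semisimple modules, for every $d$. This set is irreducible. Its general orbits have dimension $d^2 - d$ and depend on $2 d$ parameters, so its excess is $d$.
\end{proof}

\subsection{Surfaces with ADE singularities}
We now include the non-normal singularities.

\begin{Prop} \label{prop ade}
Let $R$ be an ADE singularity and $d \geq 1$. Then $\ex \nil (R, d) \leq 0$, and $\ex (M) \geq d$ for every $d$-dimensional $R$-module $M$.
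\end{Prop}

\begin{proof}
By Lemma~\ref{lem plane} and Proposition~\ref{prop rdp}, only the types $A_\infty$ and $D_\infty$ remain. Let $f$ be the defining polynomial and $s := \max \{ d, 3 \}$. Put $h := z^s$ in type $A_\infty$ and $h := y^s$ in type $D_\infty$, and let
\[
R_t := K [x, y, z] / (f + t h), \qquad t \in K.
\]
For $t \neq 0$, a rescaling of the variables turns $R_t$ into one of the algebras of Proposition~\ref{prop rdp}. The element $h$ annihilates every $d$-dimensional $K [x, y, z]$-module supported at the origin. So the $d$-dimensional $R_t$-modules supported at the origin are the same for all $t$. This proves the first claim.

The varieties $\mod (R_t, d)$ are the fibres of a morphism to the affine line, and $M$ defines a section of it. For $t \neq 0$ the fibre has dimension $d^2 + d$ at $M$. By Chevalley's semicontinuity theorem, the fibre over $0$ has dimension at least $d^2 + d$ at $M$.
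\end{proof}

\begin{Prop} \label{prop surface}
Let $Z$ be a finitely generated commutative domain of dimension two whose completions at all maximal ideals are ADE singularities. Then every Azumaya algebra $A$ over $Z$ is geometrically irreducible.
\end{Prop}

\begin{proof}
Let $n$ be the degree of $A$. Then $\wh A_\fm \cong \bbM_n (\wh Z_\fm)$ for all $\fm$, so every simple module has dimension $n$. The variety $\mod (A, n)$ is a principal $\PGL_n$-bundle over $\Spec Z$, hence it is irreducible. Let $\cG_\ell$ be the closure of the set of semisimple modules in $\mod (A, n \ell)$. It is irreducible of excess $\ell$.

The modules of a given dimension supported at a single point form a set of excess at most $1$. Indeed, over the smooth locus the bound is $2 - 1$ by Lemma~\ref{lem plane}. Over the singular locus, which has dimension at most one, it is $1 + 0$ by Proposition~\ref{prop ade}. By~\eqref{eq subadd}, the modules in $\mod (A, n \ell)$ supported at fewer than $\ell$ points form a set of excess less than $\ell$. All other modules are semisimple. So $\cG_\ell$ is the only irreducible component of excess at least $\ell$.

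If $M \in \mod (A, n \ell)$ is supported at a single point, then $\ex (M) \geq \ell$ by Proposition~\ref{prop ade}, and therefore $M \in \cG_\ell$. Since $\cG_k \oplus \cG_\ell \subseteq \cG_{k + \ell}$, we get $\mod (A, n \ell) = \cG_\ell$ for all $\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm dich}}
Lemma~\ref{lem forb} shows that \eqref{cond forb} implies~\eqref{cond ade}. If \eqref{cond forb} fails, then Proposition~\ref{prop large} gives the lower bound stated in the theorem. This bound contradicts~\eqref{cond dim}. It also contradicts~\eqref{cond diag}, because the simultaneously diagonalizable $r$-tuples form a set of excess $(r - 1) d$. It remains to deduce~\eqref{cond dim} and~\eqref{cond diag} from~\eqref{cond ade}.

Assume~\eqref{cond ade}. Then $\dim A \leq 2$. Consider the $d$-dimensional modules supported at a single point. They form a set of excess $\dim A - 1 \leq 1$ if $d = 1$. If $d \geq 2$, the excess is at most $\dim A \leq 2$ by Proposition~\ref{prop ade}. In both cases it is at most $d$, and \eqref{cond dim} follows from~\eqref{eq subadd}.

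To prove~\eqref{cond diag}, we may assume that the tuple defines a $d$-dimensional module $M$ supported at a single point $\fm$. Then $A / \fm^d$ is a factor algebra of $R = K [x, y, z] / (f)$ for some $f$ from our list. As in the proof of Proposition~\ref{prop ade}, we may assume that $f$ is not of type $A_\infty$ or $D_\infty$. Choose preimages $p_1, \ldots, p_r \in R$ of $x_1, \ldots, x_r$. By Proposition~\ref{prop rdp}, or by~\cite{MT} in type $A_0$, the $R$-module $M$ lies in the closure of the semisimple modules. The elements $p_1, \ldots, p_r$ act on these by simultaneously diagonalizable matrices, and the claim follows. \qed

\subsection{Proof of Corollary~\ref{cor ger}}
The dimension of the algebra generated by a tuple of $(d \times d)$-matrices is lower semicontinuous, and it is at most $d$ for a simultaneously diagonalizable tuple. So the first claim follows from condition~\eqref{cond diag}. The surface $x y = g (z)$ has only points of types $A_n$, $0 \leq n \leq \infty$, which gives the example. \qed

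\subsection{Proof of Theorem~\ref{thm comm}}
If $A$ is finite-dimensional, then it is local, and the theorem is~\cite{BS1}*{Proposition~1.5}. Let $n := \dim A \geq 1$ and $X := \Spec A$.

In case~\eqref{case two} the algebra $A$ is geometrically irreducible by Proposition~\ref{prop surface}. In case~\eqref{case one} choose a projective completion $\ov X$ of $X$ which is smooth at the added points. Rego~\cite{Rego} proved that on an integral projective curve with planar singularities the Quot scheme of length $d$ quotients of $\cO^r$ is irreducible for all $r$ and $d$. The variety $\mod (A, d)$ is the open subset of this scheme, for $r = d$, consisting of the quotients $M$ supported in $X$ for which $K^d \to H^0 (\ov X, M)$ is bijective. Hence it is irreducible.

Conversely, let $A$ be geometrically irreducible. Since $X$ is connected, so is the set of semisimple modules of each dimension. Thus every $\mod (A, d)$ is connected, hence irreducible. For $d = 1$ this says that $X$ is irreducible.

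The modules supported at $d$ distinct points form a nonempty open subset of $\mod (A, d)$, which is therefore dense. They are semisimple, so the nilradical of $A$ annihilates every finite-dimensional module. By Krull's intersection theorem the nilradical is zero. Thus $A$ is a domain, and
\[
\ex \mod (A, d) = (n - 1) d.
\]
This is linear in $d$. By Theorem~\ref{thm dich}, every $\wh A_\fm$ is a factor algebra of an ADE singularity $K [[x, y, z]] / (f)$. In particular $n \leq 2$.

If $n = 2$, then $\wh A_\fm$ is reduced and equidimensional of dimension two, so it is defined by a divisor of $f$. The power series $f$ is irreducible except in type $A_\infty$, where its proper divisors define smooth surfaces. Hence $\wh A_\fm$ is an ADE singularity.

Let $n = 1$, and suppose that $\dim_K \fm / \fm^2 \geq 3$ for some $\fm$. The two-dimensional factor algebras of $A / \fm^2$ form a family of pairwise nonisomorphic modules with at least two parameters. Each has a two-dimensional endomorphism ring. So these modules form a set of excess at least $0 = \ex \mod (A, 2)$. This is impossible, since they lie in a proper closed subset of $\mod (A, 2)$. \qed


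\section{Proof of Theorem~\ref{thm noeth}} \label{sect noeth}


\subsection{Families of simple modules} \label{sub family}
Until Subsection~\ref{sub final}, $A$ is a connected, infinite-dimensional, geometrically irreducible Noether algebra with centre $Z$.

The simple $A$-modules have bounded dimension, there are infinitely many of them, and only finitely many are supported at a given point. Choose an irreducible component $\cT$ of some $\mod (A, n)$ which contains infinitely many pairwise nonisomorphic simple modules. The simple modules are dense in $\cT$. Hence $Z$ acts by scalars on the modules in $\cT$, and their support is not constant. By~(C2) and geometric irreducibility we obtain the following.
\begin{itemize}

\item[($*$)]
The sets $\ov{\cT \oplus \cdots \oplus \cT}$, and the sets $\ov{\cT \oplus \cC}$ for all irreducible components $\cC$, are connected components of module varieties.

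\end{itemize}

Let $C := K [\cT]^{\GL_n}$. By~\cite{Procesi}, this algebra is generated by finitely many traces of elements of $A$. Since $A$ is integral over $Z$, so are the eigenvalues of its elements. Thus $C$ is a finite $Z$-module. As $\GL_n$ is reductive, every maximal ideal of $C$ comes from a point of $\cT$.

\begin{Lem} \label{lem prime}
The algebra $A$ is prime, and every simple $A$-module is a composition factor of a module in $\cT$.
\end{Lem}

\begin{proof}
Let $P$ be the common annihilator of the modules in $\cT$, so that $A / P \subseteq \bbM_n (K [\cT])$. If a product of two ideals lies in $P$, then each simple module in $\cT$ is annihilated by one of them. Since $\cT$ is irreducible, $P$ is a prime ideal.

We first show that a simple module $S$ with $P S = 0$ is a composition factor of a module in $\cT$. Suppose not, and let $S$ be supported at $\fm$. Choose $a \in A$ which acts as the identity on $S$ and as zero on the other simple modules supported at $\fm$. Then $a$ is nilpotent on each module in $\cT$ supported at $\fm$. So the non-leading coefficients of its characteristic polynomial lie in the radical of $\fm C$. By the Cayley--Hamilton theorem, a power of $a$ lies in $\fm A'$, where $A' := C \cdot (A / P)$ is a finite $Z$-module. By the Artin--Rees lemma, a higher power of $a$ lies in $\fm (A / P)$. This contradicts the action of $a$ on $S$.

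It remains to prove that $P = 0$. Let $M$ be a module whose composition factors are annihilated by $P$. By what we have just shown, there is a module $M'$ such that $M \oplus M'$ has the same composition factors as a direct sum of modules in $\cT$. By~($*$), $M \oplus M'$ lies in $\ov{\cT \oplus \cdots \oplus \cT}$. Hence $P M = 0$.

Next let $S$ and $S'$ be simple modules with $P S = 0$ and $P S' \neq 0$. Suppose that $E$ is a nonsplit extension of one of them by the other. Choose $M'$ such that $S \oplus M'$ has the same composition factors as a module in $\cT$, and let $\cC$ be the component containing $S'$. By~($*$), $M := E \oplus M'$ lies in $\ov{\cT \oplus \cC}$. By semicontinuity
\[
\dim_K P M \leq \dim_K S' \qquad \text{and} \qquad \dim_K \{ m \in M \mid P m = 0 \} \geq n.
\]
If $S'$ is the top of $E$, then $P E = E$, which contradicts the first inequality. If $S'$ is the socle of $E$, then $P$ annihilates no nonzero element of $E$. This contradicts the second inequality, since $\dim_K M' < n$. So no such $E$ exists.

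It follows that every finite-dimensional factor algebra of $A$ is a product of two algebras, such that $P$ maps to zero in the first and onto the second. Hence $P \wh A_\fm$ is a direct factor of $\wh A_\fm$ for every $\fm$. The left annihilator of $P$ is an ideal whose formation commutes with completion. Therefore $A$ is the direct sum of this ideal and $P$. Since $A$ is connected and $P \neq A$, we get $P = 0$.
\end{proof}

\begin{Cor} \label{cor azumaya}
The number $n$ is the maximal dimension of a simple $A$-module, and there are only finitely many simple modules of smaller dimension. The algebra $A$ is Azumaya outside their supports, and $\dim Z \leq 2$.
\end{Cor}

\begin{proof}
The first claim follows from Lemma~\ref{lem prime}. It applies to every possible choice of $\cT$, which gives the second claim. By the Artin--Procesi theorem (see~\cite{BG}*{Proposition~3.1}), the prime algebra $A$ is Azumaya at $\fm$ if and only if a simple module of maximal dimension is supported at $\fm$.

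Suppose that $\dim Z \geq 3$, and choose a smooth point of $\Spec Z$ at which $A$ is Azumaya. The simple module supported there lies in $\cT$, and the completion of $A$ maps onto $\bbM_n (B_1)$. By~($*$), all $\bbM_n (B_1)$-modules of dimension $n \ell$ lie in $\ov{\cT \oplus \cdots \oplus \cT}$, with $\ell$ summands. This set has excess at most $\ell \ex \cT$ by~\eqref{eq subadd}, contrary to Proposition~\ref{prop large}.
\end{proof}

\begin{Lem} \label{lem test}
Let $S$ be a simple module of dimension less than $n$.
\begin{enumerate}

\item \label{item rigid}
The deformation ring $D_S$ has dimension zero.

\item \label{item test}
If $Y \in \cT$ and $M$ has the same composition factors as $Y \oplus S$, then $\Hom_A (M, S) \neq 0$ and $\Hom_A (S, M) \neq 0$.

\end{enumerate}
\end{Lem}

\begin{proof}
The simple modules of dimension $\dim_K S$ form an open set, which consists of finitely many closed orbits. So the orbit $\cO_S$ of $S$ is open and closed. This gives~\eqref{item rigid} by~\eqref{eq local}. By~($*$) we have $M \in \ov{\cT \oplus \cO_S}$, and \eqref{item test} follows by semicontinuity.
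\end{proof}

\subsection{Points with one simple module}
Fix a maximal ideal $\fm$ of $Z$. Let $S_1$, \ldots, $S_s$ be the simple modules supported at $\fm$, and choose corresponding orthogonal primitive idempotents $e_1, \ldots, e_s$ in $\wh A_\fm$. Put $e := \sum e_i$ and $\Gamma := e \wh A_\fm e$. We identify modules along the Morita equivalence between $\Gamma$ and $\wh A_\fm$.

The ring $\wh Z_\fm$ is reduced, because $Z$ is a finitely generated domain. Its total ring of fractions $L$ is a product of fields. Moreover, $\wh A_\fm$ embeds into $\wh A_\fm \otimes_{\wh Z_\fm} L$, which is a product of central simple algebras of degree $n$.

\begin{Lem} \label{lem one}
If $s = 1$ and $A$ has finite global dimension, then $A$ is Azumaya at $\fm$.
\end{Lem}

\begin{proof}
The algebra $\Gamma$ is local, and $S := S_1$ has a finite minimal free resolution
\[
0 \to \Gamma^{b_h} \xrightarrow{\varphi} \Gamma^{b_{h - 1}} \to \cdots \to \Gamma^{b_0} \to S \to 0,
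\]
where $b_i = \dim_K \Ext_A^i (S, S)$ and $b_h \neq 0$. Let $t$ be the depth of $\Gamma$ over $\wh Z_\fm$. Then $t \leq 2$ by Corollary~\ref{cor azumaya}.

Suppose that $h \geq 3$. The cokernel of $\varphi$ is then a second syzygy, so it has depth at least $t$. Hence $\varphi$ induces an injection on the local cohomology $H_\fm^t$. But $\varphi$ is right multiplication by a matrix with entries in $\rad \Gamma$, and $H_\fm^t (\Gamma)$ contains nonzero elements annihilated by $\rad \Gamma$ on the right. This is a contradiction, so $h \leq 2$.

Tensoring the resolution with $L$ gives $b_1 - b_2 = b_0 = 1$. By~\eqref{eq obstr} we get $\dim D_S \geq 1$. Now Lemma~\ref{lem test}\,\eqref{item rigid} shows that $\dim_K S = n$, and the claim follows from Corollary~\ref{cor azumaya}.
\end{proof}

\subsection{Points with several simple modules}
We keep the notation of the previous subsection.

\begin{Lem} \label{lem several}
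If $s \geq 2$ and $A$ has finite global dimension, then $\wh A_\fm$ is hereditary and $\dim Z = 1$.
\end{Lem}

Since $A$ is not Azumaya at $\fm$, every $S_i$ has dimension less than $n$. Let $Q$ be the Gabriel quiver of $\Gamma$. An arrow $j \to i$ gives an element of $e_i \Gamma e_j$, and a module of length two with top $S_j$ and socle $S_i$. The centre $\wh Z_\fm$ of $\Gamma$ is local, so $Q$ is connected. Put $\Gamma_i := e_i \Gamma e_i$. We determine the structure of $\Gamma$ in three steps, which do not use the assumption on the global dimension.

\begin{step} \label{step sincere}
Every $Y \in \cT$ supported at $\fm$ has all the $S_i$ as composition factors. For each simple factor $U$ of $\wh A_\fm \otimes L$ there is such a $Y$ for which the rank of $e_i$ in $U$ is the multiplicity of $S_i$ in $Y$, for all $i$.
\end{step}

\begin{proof}[Proof of Step~\ref{step sincere}]
If the first claim fails, then there is a nonsplit extension $E$ between a composition factor $S_i$ of $Y$ and a module $S_j$ which does not occur in $Y$. Let $M$ be the direct sum of $E$ and the remaining composition factors of $Y$. Then $S_j$ is missing from the top or from the socle of $M$. This contradicts Lemma~\ref{lem test}\,\eqref{item test}.

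The trace $A \to C$ is the restriction of the reduced trace of the central simple algebra of fractions of $A$. So $C$ lies in the field of fractions of $Z$, and $\wh C := C \otimes_Z \wh Z_\fm \subseteq L$. The ring $\wh C$ is a product of local rings, one for each maximal ideal of $C$ over $\fm$. The trace of $e_i$ lies in $\wh C$, and in each field factor of $L$ it is an integer, namely the rank of $e_i$. Hence it is a constant integer on each local factor of $\wh C$. Take the local factor to which $U$ belongs, and a point $Y \in \cT$ over its maximal ideal. The integer is then $\dim_K e_i Y$, which is the multiplicity of $S_i$ in $Y$.
\end{proof}

\begin{step} \label{step cycle}
The vertices of $Q$ can be numbered modulo $s$ so that there is an arrow $i \to i + 1$ for each $i$, and all arrows other than loops have this form. Each $S_i$ occurs exactly once in every $Y \in \cT$ supported at $\fm$, and each $\Gamma_i$ is commutative.
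\end{step}

\begin{proof}[Proof of Step~\ref{step cycle}]
By Step~\ref{step sincere}, every $e_i$ is nonzero in $U$. So $e_i \Gamma e_j \neq 0$ for all $i$ and $j$. Consequently $Q$ contains an oriented cycle of length at least two without repeated vertices. Let $I$ be the vertex set of any such cycle, and let $\cC$ be the connected component containing $\bigoplus_{i \in I} S_i$.

For $i \in I$, the arrow of the cycle ending at $i$ gives a module $M \in \cC$ with $\Hom_A (M, S_i) = 0$. These conditions are open and $\cC$ is irreducible, so some module in $\cC$ satisfies all of them. Thus the composition factors are not constant on $\cC$. They are determined by traces and $\cC$ is connected, so infinitely many simple modules occur. By Corollary~\ref{cor azumaya}, one of them has dimension $n$. Therefore
\[
\sum_{i \in I} \dim_K S_i \geq n = \dim_K Y.
\]
By Step~\ref{step sincere}, $I$ is the set of all vertices and each $S_i$ occurs exactly once in $Y$.

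Number the vertices along one such cycle. An arrow which is neither a loop nor of the form $i \to i + 1$ would produce a shorter cycle, which is impossible. Finally, $e_i$ has rank one in every factor $U$. So $\Gamma_i$ embeds into a product of fields.
\end{proof}

Choose an arrow $\alpha_i \colon i \to i + 1$ for each $i$, and put $\alpha := \sum \alpha_i$.

\begin{step} \label{step normal}
We have $\Gamma \alpha = \alpha \Gamma$, and $\alpha$ is not a zero divisor. The algebra $\ov \Gamma := \Gamma / \Gamma \alpha$ is the product of the commutative local rings $\ov \Gamma_i := \Gamma_i / \Gamma_i \alpha^s$.
\end{step}

\begin{proof}[Proof of Step~\ref{step normal}]
Let $N := \Gamma e_i / \Gamma \rad (\Gamma_i)$. The module $S_i$ occurs in $N$ only as its top. Every path from a vertex $j \neq i, i + 1$ to $i + 1$ passes through $i$. So the submodule generated by the spaces $e_j N$, for these $j$, has no composition factor $S_{i + 1}$.

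Suppose that $\dim_K e_{i + 1} N \geq 2$. Then $N$ has a factor module $N'$ with top $S_i$ and composition factors $S_i$, $S_{i + 1}$, $S_{i + 1}$. By Step~\ref{step cycle}, the module $N' \oplus \bigoplus_{j \neq i, i + 1} S_j$ has the same composition factors as $Y \oplus S_{i + 1}$. It has no nonzero map to $S_{i + 1}$, contrary to Lemma~\ref{lem test}\,\eqref{item test}. Hence $\dim_K e_{i + 1} N = 1$, and Nakayama's lemma gives $e_{i + 1} \Gamma e_i = \alpha_i \Gamma_i$. Dually, $e_{i + 1} \Gamma e_i = \Gamma_{i + 1} \alpha_i$.

Put $\Delta := \prod \Gamma_i$. We have shown that $\Delta \alpha = \alpha \Delta$, and clearly $\alpha^s \in \Delta$. So $\sum_{j = 0}^{s - 1} \Delta \alpha^j$ is a closed subalgebra containing $\Delta$ and all arrows, hence it equals $\Gamma$. This gives $\Gamma \alpha = \alpha \Gamma$ and the description of $\ov \Gamma$.

In each simple algebra $e U e$ the image of $\alpha$ generates the same left and right ideal, so it is zero or invertible. It is not zero, since $e_{i + 1} U e_i \neq 0$. Hence $\alpha$ is not a zero divisor.
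\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem several}]
Apply $\ov \Gamma \otimes_\Gamma -$ to a finite projective resolution of $S_i$. By Step~\ref{step normal}, the right module $\alpha \Gamma$ is free. So the resulting complex has homology $S_i$ in degree zero, $\alpha \Gamma \otimes_\Gamma S_i \cong S_{i + 1}$ in degree one, and no other homology. Since $s \geq 2$, its component at $i$ is a finite projective resolution of the residue field of $\ov \Gamma_i$. Thus $\ov \Gamma_i$ is a regular local ring.

If $\dim \ov \Gamma_i \geq 1$, then $\ov \Gamma_i$ maps onto $K [[t]]$. This defines a deformation of $S_i$ over $K [[t]]$ which is nontrivial to first order, contrary to Lemma~\ref{lem test}\,\eqref{item rigid}. Hence $\ov \Gamma_i = K$ for all $i$. So $\rad \Gamma = \Gamma \alpha$ is projective, and $\Gamma$ is hereditary.

Moreover, the maximal ideal of $\Gamma_i$ is generated by one regular element, so $\dim \Gamma_i = 1$. Since $\Gamma_i$ is a finite faithful $\wh Z_\fm$-module, we get $\dim Z = 1$.
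\end{proof}

\subsection{Proof of Theorem~\ref{thm noeth}} \label{sub final}
Part~\eqref{part prime} is contained in Lemma~\ref{lem prime} and Corollary~\ref{cor azumaya}. We prove part~\eqref{part gldim}.

If $A$ is hereditary, then all the rings $D_M$ are power series rings. So the module varieties are smooth, and their connected components are irreducible. Azumaya algebras over regular domains of dimension two are geometrically irreducible by Proposition~\ref{prop surface}.

Conversely, let $A$ be geometrically irreducible of finite global dimension. If $A$ is finite-dimensional, then it is hereditary by~\cite{BS1}*{Corollary~1.4}. Otherwise $Z$ is a domain of dimension one or two by part~\eqref{part prime}. At a point where $A$ is Azumaya we have $\wh A_\fm \cong \bbM_n (\wh Z_\fm)$, so $\wh Z_\fm$ is regular. If $\dim Z = 2$, then Lemmas~\ref{lem one} and~\ref{lem several} show that $A$ is Azumaya everywhere, and hence $Z$ is regular. If $\dim Z = 1$, the same lemmas show that every $\wh A_\fm$ is hereditary, and hence so is $A$. \qed

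\bibsection

\begin{biblist}

\bib{AIK}{collection.article}{
   author={Altman, A. B.},
   author={Iarrobino, A.},
   author={Kleiman, S. L.},
   title={Irreducibility of the compactified Jacobian},
   booktitle={Real and Complex Singularities (Oslo, 1976)},
   publisher={Sijthoff and Noordhoff},
   date={1977},
   pages={1--12},
}

\bib{Bobinski}{article}{
   author={Bobi\'nski, G.},
   title={Algebras with irreducible module varieties III: Birkhoff varieties},
   eprint={arXiv:1810.12391},
}

\bib{BS1}{article}{
   author={Bobi\'nski, G.},
   author={Schr\"oer, J.},
   title={Algebras with irreducible module varieties I},
   eprint={arXiv:1709.05841},
}

\bib{BS2}{article}{
   author={Bobi\'nski, G.},
   author={Schr\"oer, J.},
   title={Algebras with irreducible module varieties II: Two vertex case},
   eprint={arXiv:1801.03677},
}

\bib{BZ}{article}{
   author={Bobi\'nski, G.},
   author={Zwara, G.},
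   title={Two vertex geometrically irreducible algebras},
   eprint={arXiv:2311.06173},
}

\bib{Bongartz}{article}{
   author={Bongartz, K.},
   title={A geometric version of the Morita equivalence},
   journal={J. Algebra},
   volume={139},
   date={1991},
   pages={159--171},
}

\bib{BG}{article}{
   author={Brown, K. A.},
   author={Goodearl, K. R.},
   title={Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension},
   journal={J. Algebra},
   volume={198},
   date={1997},
   pages={240--265},
}

\bib{BGS}{article}{
   author={Buchweitz, R.-O.},
   author={Greuel, G.-M.},
   author={Schreyer, F.-O.},
   title={Cohen--Macaulay modules on hypersurface singularities II},
   journal={Invent. Math.},
   volume={88},
   date={1987},
   pages={165--182},
}

\bib{CGGS}{article}{
   author={Craw, A.},
   author={Gammelgaard, S.},
   author={Gyenge, \'A.},
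   author={Szendr\H{o}i, B.},
   title={Punctual Hilbert schemes for Kleinian singularities as quiver varieties},
   journal={Algebr. Geom.},
   volume={8},
   date={2021},
   pages={680--704},
}

\bib{CBH}{article}{
   author={Crawley-Boevey, W.},
   author={Holland, M. P.},
   title={Noncommutative deformations of Kleinian singularities},
   journal={Duke Math. J.},
   volume={92},
   date={1998},
   pages={605--635},
}

\bib{CBS}{article}{
   author={Crawley-Boevey, W.},
   author={Schr\"oer, J.},
   title={Irreducible components of varieties of modules},
   journal={J. Reine Angew. Math.},
   volume={553},
   date={2002},
   pages={201--220},
}

\bib{Gerstenhaber}{article}{
   author={Gerstenhaber, M.},
   title={On dominance and varieties of commuting matrices},
   journal={Ann. of Math. (2)},
   volume={73},
   date={1961},
   pages={324--348},
}

\bib{Guralnick}{article}{
   author={Guralnick, R. M.},
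   title={A note on commuting pairs of matrices},
   journal={Linear and Multilinear Algebra},
   volume={31},
   date={1992},
   pages={71--75},
}

\bib{KM}{book}{
   author={Koll\'ar, J.},
   author={Mori, S.},
   title={Birational Geometry of Algebraic Varieties},
   publisher={Cambridge University Press},
   date={1998},
}

\bib{Lusztig}{article}{
   author={Lusztig, G.},
   title={Quivers, perverse sheaves, and quantized enveloping algebras},
   journal={J. Amer. Math. Soc.},
   volume={4},
   date={1991},
   pages={365--421},
}

\bib{MP}{article}{
   author={Mir\'o-Roig, R. M.},
   author={Pons-Llopis, J.},
   title={Reducibility of punctual Hilbert schemes of cone varieties},
   journal={Comm. Algebra},
   volume={41},
   date={2013},
   pages={1776--1780},
}

\bib{MT}{article}{
   author={Motzkin, T. S.},
   author={Taussky, O.},
   title={Pairs of matrices with property L. II},
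   journal={Trans. Amer. Math. Soc.},
   volume={80},
   date={1955},
   pages={387--401},
}

\bib{Procesi}{article}{
   author={Procesi, C.},
   title={The invariant theory of $n \times n$ matrices},
   journal={Adv. Math.},
   volume={19},
   date={1976},
   pages={306--381},
}

\bib{Rego}{article}{
   author={Rego, C. J.},
   title={Compactification of the space of vector bundles on a singular curve},
   journal={Comment. Math. Helv.},
   volume={57},
   date={1982},
   pages={226--236},
}

\bib{Zheng}{article}{
   author={Zheng, X.},
   title={Irreducibility of the Hilbert schemes of points on surfaces with Kleinian singularities},
   journal={Comm. Algebra},
   volume={51},
   date={2023},
   pages={99--113},
}

\end{biblist}
\end{document}
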